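\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}

\title{On the strong algebraic Bredon--L\"offler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Root invariant, Tate construction, Steenrod algebra}
\subjclass[2020]{Primary 55T15; Secondary 55S10, 55Q45}

\begin{document}

\begin{abstract}
The Bredon--L\"offler conjecture predicts that the root invariant never more than triples a positive stem. Computations of Bruner and Greenlees suggested a sharper bound over the Steenrod algebra, the strong algebraic Bredon--L\"offler conjecture: a class of stem $n$ and filtration $s$ should have its algebraic root invariant in stem at most $2n+2s$. We disprove this conjecture. For every large $N$ we construct a class of stem $5N+11$ and filtration $N+1$ whose algebraic root invariant lies in stem $13N+O(1)$, while the conjecture allows at most $12N+24$. The mechanism resembles the one by which the Tate construction turns $\mathrm{tmf}$ into $\mathrm{ko}$.
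\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\SA$ for the mod 2 Steenrod algebra, and $P_{-k}$ for the stunted real projective spectrum with one cell in each dimension $\geq -k$. The cohomology of $P_{-k}$ is the submodule $x^{-k}\FF_2[x]$ of
\[
T=\FF_2[x^{\pm1}],\qquad |x|=1,\qquad Sq^jx^m=\binom{m}{j}x^{m+j}.
\]
Extracting the coefficient of $x^{-1}$ is $\SA$-linear. For $k\geq1$ it therefore induces a homomorphism
\begin{equation}\label{eq:eta}
\eta_k^*:\Ext_\SA^{s,t}(\FF_2,\FF_2)\to \Ext_\SA^{s,t}(\Sigma H^*P_{-k},\FF_2).
\end{equation}
Lin, Davis, Mahowald and Adams \cite{LDMA} proved that these homomorphisms identify the source with the inverse limit of the targets. Consequently, a nonzero class $y$ of stem $n=t-s$ determines a least $k$ with $\eta_k^*(y)\neq0$. For this $k$, the class $\eta_k^*(y)$ comes from the bottom cell. Its preimages form the \emph{algebraic root invariant} $R(y)\subset\Ext_\SA^{s,t+k-1}(\FF_2,\FF_2)$, whose stem is
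\begin{equation}\label{eq:stem}
|R(y)|=n+k-1.
\end{equation}
The same recipe in homotopy defines Mahowald's root invariant. The Bredon--L\"offler conjecture, in the form given to it by Mahowald and Ravenel \cite{MR}, says that $|R(\alpha)|\leq3|\alpha|$ in positive stems. Its algebraic version is the same inequality for \eqref{eq:stem}. The computations of Bruner and Greenlees \cite{BG} suggested a refinement that takes the filtration into account; see \cite{Bru}.

\begin{conj}[Strong algebraic Bredon--L\"offler conjecture]\label{conj:strong}
The map \eqref{eq:eta} is injective whenever $s<(k-n)/2$, where $n=t-s$. Equivalently, $|R(y)|\leq 2n+2s$ for every nonzero $y$ of stem $n$ and filtration $s$.
\end{conj}

The Adams vanishing line bounds $s$ by roughly $n/2$ in positive stems, so Conjecture~\ref{conj:strong} would explain the constant 3. It is also what the rule $R(v_i)=v_{i+1}$ predicts, since $|v_{i+1}|=2|v_i|+2$. Here is the earlier work closest to ours.

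\begin{description}
\item[1969] Landweber \cite{Lan} settles the $0$-stem, where $|R(2^s)|=2s+O(1)$.
\item[1985] Jones \cite{Jon} proves $|R(\alpha)|\geq2|\alpha|$. In equivariant language this goes back to Bredon \cite{Bre}.
\item[1987] Shick \cite{Shi87} uses the splittings of \cite{LDMA} to study algebraic root invariants of $v_i$-periodic classes. A $C_2$-equivariant sequel appears in \cite{Shi26}.
\item[1995] Bruner and Greenlees \cite{BG} verify the algebraic Bredon--L\"offler conjecture by machine in a range. Bruner \cite{Bru} later proves a weakened form of it in all degrees.
\item[2019] Quigley \cite{Qui} finds $w_1$-periodic classes in motivic Mahowald invariants of powers of $\eta$. Thus root invariants also shift periodicities other than the $v_i$.
\end{description}

We show that a shift of this last kind takes place in the classical $\Ext$ groups, and that it is too fast for Conjecture~\ref{conj:strong}.

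\begin{thm}\label{thm:main}
There is a constant $c$ such that, for every $N\geq c$, there is a nonzero class $y_N\in\Ext_\SA^{N+1,\,6N+12}(\FF_2,\FF_2)$ with
\begin{equation}\label{eq:main}
13N-c\ \leq\ |R(y_N)|\ \leq\ 13N+30.
\end{equation}
In particular, Conjecture~\ref{conj:strong} is false. More generally, for any $\mu<3$ and any $C$, the inequality $|R(y)|\leq2n+\mu s+C$ fails for infinitely many classes.
\end{thm}

We know of no earlier counterexample. Since the failure grows linearly with $N$, it does not depend on indexing conventions. On the other hand $|R(y_N)|/|y_N|$ tends to $13/5<3$, so the theorem decides neither the Bredon--L\"offler conjecture nor its weaker algebraic version. We make no claim about the survival of $y_N$ in the Adams spectral sequence, and we do not compute $c$.

The proof parallels the idea behind Bailey and Ricka's description \cite{BR} of the Tate spectrum of $\mathrm{tmf}$ as a product of suspensions of $\mathrm{ko}$. Following \cite{LDMA}, the module $T$ lowers $\SA(2)$ to $\SA(1)$, and a truncation of $T$ does the same up to a finite error. Our construction runs in the opposite direction. We build a finite module $M$ that has the Margolis homology of a free $\SA(1)$-module and still supports $h_{2,1}$-periodicity. We then truncate $T\otimes M$ so that its layers have the Margolis homology of free $\SA(2)$-modules. The first periodicity these layers can support is $h_{3,1}$. The internal degrees of $h_{2,1}$ and $h_{3,1}$ are $6$ and $14=2\cdot6+2$, whereas Conjecture~\ref{conj:strong} allows only $2\cdot6+1$. We do not use the splitting theorem of \cite{BR} itself.

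The module $M$ is obtained from Jeff Smith's idempotents \cite[Appendix C]{Rav}. The idea of applying these to the projective space of a representation, so as to separate a space from its fixed points, is due to Kuhn and Lloyd \cite{KL}. Lifting classes near a vanishing line from a sub-Hopf algebra is a classical technique, used for the periodicities $h_{i,j}$ by Palmieri \cite{Pal}.

It is convenient to dualize \eqref{eq:eta}. For a module $V$ over a sub-Hopf algebra $\SB\subset\SA$, bounded above and finite in each degree, put
\[
H^{s,t}(\SB;V)=\Ext_\SB^{s,t}(\FF_2,V)\cong\Ext_\SB^{s,t}(V^\vee,\FF_2).
\]
We omit $V$ when it is $\FF_2$. Let $T_k=x^k\FF_2[x]$. The coefficient of $x^{-1}$ in a product identifies $(\Sigma H^*P_{-k})^\vee$ with $T/T_k$. Under this identification, $\eta_k^*$ is induced by the map $\FF_2\to T/T_k$ sending $1$ to $x^0$. Let $\SK\subset\SA$ be dual to $\SA_*/(\xi_1)$, and write $h_{i,j}$ for the cohomology class of $\xi_i^{2^j}$ whenever this element is primitive. We prove Theorem~\ref{thm:main} in the following form.

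\begin{thm}\label{thm:restated}
There is a constant $c$ such that, for every $N\geq c$, some class $y_N\in H^{N+1,6N+12}(\SA)$ restricts to $h_{2,2}h_{2,1}^N\in H^*(\SK)$ and has the following properties. Its image in $H^*(\SA;T/T_k)$ is zero for $1\leq k\leq 8N-c$, and is nonzero for $k=8N+20$.
\end{thm}

\section{Some finite $\SA$-modules and a lattice}\label{sec:modules}

Modules are graded cohomologically, so that
\begin{equation}\label{eq:shift}
H^{s,t}(\SA;\Sigma^jV)=H^{s,t+j}(\SA;V).
\end{equation}
Let $P_i^j$ be the Milnor basis element dual to $\xi_i^{2^j}$, and let $Q_i=P_{i+1}^0$. These act on $T$ by
\begin{equation}\label{eq:action}
P_i^jx^m=\binom{m}{2^j}x^{m+2^j(2^i-1)}.
\end{equation}
For $j<i$ we have $(P_i^j)^2=0$, and $H(V,P_i^j)$ denotes the resulting Margolis homology. In order of degree, these operations begin
\[
Q_0,\quad Q_1,\quad P_2^1,\quad Q_2,\quad P_3^1,\qquad\text{of degrees }1,\ 3,\ 6,\ 7,\ 14.
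\]
The first four are fixed by the antipode, so their Margolis homology commutes with duality. We use two cases of the vanishing theorem of Anderson and Davis \cite{AD} and Miller and Wilkerson \cite{MW}.

\begin{prop}\label{prop:vanishing}
Let $V$ be a finite $\SA$-module, and let $d=6$ or $14$. Suppose that $H(V,P_i^j)=0$ for all $j<i$ with $|P_i^j|<d$. Then there is a constant $c$ such that $H^{s,t}(\SA;V)=0$ for $t<ds-c$.
\end{prop}

\begin{prop}\label{prop:filtration}
Let $V$ be a finite $\SA$-module with $H^{s,t}(\SA;V)=0$ for $t<ds-c$. Let $V'$ be an increasing union of submodules, starting from zero, whose successive quotients are modules $\Sigma^jV$ with $j\leq m$. Suppose that each $j$ occurs finitely often. Then $H^{s,t}(\SA;V')=0$ for $t+m<ds-c$.

In particular, this holds for $V'=V\otimes V''$ if $V''$ is finite in each degree and concentrated in degrees $\leq m$.
\end{prop}

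\begin{proof}
The claim holds for each stage of the filtration, by \eqref{eq:shift} and long exact sequences. The quotient of $V'$ by a late enough stage lies in degrees $<-t$, so $H^{s,t}$ vanishes on it.
\end{proof}

\begin{defn}\label{defn:X}
Let $y$ have degree 1, with total square $Sq(y)=y+y^2$. Set
\[
\widetilde X=\FF_2[x,y]/\big(y^5(y+x)^4\big),\qquad U=\FF_2[y]/(y^9),
\]
\[
X=\FF_2[y]/(y^5)\oplus\FF_2[y']/(y'^4),\qquad y'=y+x.
\]
\end{defn}

The ideal defining $\widetilde X$ is stable under $\SA$, and $\widetilde X$ is free of rank 9 over $\FF_2[x]$. Reduction modulo $x$ and the Chinese remainder theorem give isomorphisms of $\SA$-modules
\begin{equation}\label{eq:fibres}
\widetilde X/x\widetilde X\cong U,\qquad \widetilde X[x^{-1}]\cong T\otimes X.
\end{equation}
The second is also $T$-linear. Geometrically, $\widetilde X$ is the Borel cohomology of an involution on $\RR P^8$ with fixed set $\RR P^4\sqcup\RR P^3$.

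Let $\lambda=(8,7,\dots,1)$, a partition of 36. All its hook lengths are odd, so its normalized Young symmetrizer is an idempotent $e\in\ZZ_{(2)}[\Sigma_{36}]$. Let $V$ be an $\FF_2$-vector space with a basis. The tensors in $V^{\otimes36}$ that use the basis vectors with prescribed multiplicities $\nu$ span a permutation module. The rank of $e$ on this module can be computed in characteristic zero, where it is the Kostka number $K_{\lambda\nu}$. We need two consequences:
\begin{enumerate}
\item[(a)] $eV^{\otimes36}=0$ if $\dim V\leq7$;
\item[(b)] $e$ is nonzero on the tensors with multiplicities $\nu=\lambda$.
\end{enumerate}

\begin{defn}\label{defn:M}
Set $\widetilde M=e\widetilde X^{\otimes36}$, where the tensor power is taken over $\FF_2[x]$. Set $M_0=eU^{\otimes36}$ and $M=eX^{\otimes36}$.
\end{defn}

These are $\SA$-modules because $\SA$ is cocommutative. The module $\widetilde M$ is finitely generated and free over $\FF_2[x]$, and \eqref{eq:fibres} gives
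\begin{equation}\label{eq:Mfibres}
\widetilde M/x\widetilde M\cong M_0,\qquad\widetilde M[x^{-1}]\cong T\otimes M.
\end{equation}

\begin{prop}\label{prop:margolis}
The Margolis homology of $M$ vanishes for $Q_0$ and $Q_1$. The Margolis homology of $M_0$ vanishes for $Q_0$, $Q_1$, $Q_2$ and $P_2^1$.
\end{prop}

\begin{proof}
Let $V$ have dimension 9, and let $Q$ be a nonzero differential on $V$. Extend $Q$ to $V^{\otimes36}$ as a derivation. Then $\dim H(V,Q)\leq7$, so the K\"unneth isomorphism and (a) give
\begin{equation}\label{eq:smith}
H(eV^{\otimes36},Q)\cong eH(V,Q)^{\otimes36}=0.
\end{equation}
The $Q_i$ are primitive, and $Q_iy=y^{2^{i+1}}$. Hence \eqref{eq:smith} applies to $Q_0,Q_1$ on $X$, and to $Q_0,Q_1,Q_2$ on $U$.

The operation $P_2^1$ is nonzero on $U$, since $P_2^1y^2=y^8$. Its coproduct is
\[
P_2^1\otimes1+Q_1\otimes Q_1+1\otimes P_2^1.
\]
Filter $U^{\otimes36}$ by the number of tensor factors of even degree. This filtration is finite and is preserved by $\Sigma_{36}$. On $U$, the operation $P_2^1$ preserves parity, while $Q_1$ kills even classes and sends odd classes to even ones. So $P_2^1$ acts as a derivation on the associated graded. By \eqref{eq:smith}, the associated graded of $M_0$ is acyclic, and therefore so is $M_0$.
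\end{proof}

Let $W$ be the $\SK$-module of dimension 2 given by the extension
\begin{equation}\label{eq:W}
0\to\Sigma^3\FF_2\to W\xrightarrow{\ \pi\ }\FF_2\to0
\end{equation}
with class $h_{2,0}$. Thus $Q_1$ is nonzero on $W$.

\begin{prop}\label{prop:summand}
As a $\SK$-module, $M$ has a suspension of $W$ as a direct summand.
\end{prop}

\begin{proof}
Modulo $\xi_1$, the coaction on $X$ is determined by $y\mapsto y+\xi_2y^4$ and $y'\mapsto y'$. It fixes every monomial except $y$. Hence $X\cong\Sigma W\oplus X'$ over $\SK$, where $\Sigma W$ is spanned by $y$ and $y^4$, and $X'$ is a trivial module of dimension 7.

The tensors in $X^{\otimes36}$ with exactly one factor in $\Sigma W$ span a summand for both $\SK$ and $\Sigma_{36}$. This summand is isomorphic to $\Sigma W\otimes Z$, where $Z\subset(\FF_2\oplus X')^{\otimes36}$ is spanned by the tensors with exactly one factor in $\FF_2$. Here $\SK$ acts only on $W$, and $\Sigma_{36}$ acts only on $Z$. Give the seven basis vectors of $X'$ the multiplicities $8,7,\dots,2$. Then (b) shows that $eZ\neq0$, and $\Sigma W\otimes eZ$ is a summand of $M$.
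\end{proof}

\begin{defn}\label{defn:L}
Let $L=M\otimes M^\vee$, and let $\epsilon:L\to\FF_2$ be the evaluation map.
\end{defn}

By Propositions~\ref{prop:vanishing}, \ref{prop:filtration} and \ref{prop:margolis}, there are constants $c_1$ and $c_2$ such that
\begin{align}
H^{s,t}(\SA;L)&=0\quad\text{for }t<6s-c_1,\label{eq:line6}\\
H^{s,t}(\SA;M_0\otimes M^\vee)&=0\quad\text{for }t<14s-c_2.\label{eq:line14}
\end{align}
The first line will be used to construct classes. The second bounds their root invariants from below.

\begin{prop}\label{prop:lower}
There is a constant $c_3$ with the following property. If $y\in H^{s,t}(\SA)$ lies in the image of $\epsilon_*:H^{s,t}(\SA;L)\to H^{s,t}(\SA)$, then $y$ maps to zero in $H^{s,t}(\SA;T/T_k)$ for all $k\leq14s-t-c_3$.
\end{prop}

\begin{proof}
By \eqref{eq:Mfibres}, $\Lambda=\widetilde M\otimes M^\vee$ is an $\SA$-submodule of $T\otimes L$. It is finitely generated and free over $\FF_2[x]$, and $\Lambda[x^{-1}]=T\otimes L$. Choose $m$ so that $1\otimes\epsilon$ carries $\Lambda$ into $T_{-m}$. We obtain a commutative square of $\SA$-modules
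\begin{equation}\label{eq:square}
\begin{CD}
L @>>> (T\otimes L)/x^{k+m}\Lambda\\
@V{\epsilon}VV @VV{1\otimes\epsilon}V\\
\FF_2 @>>> T/T_k
\end{CD}
\end{equation}
whose horizontal maps are induced by $1\mapsto x^0$.

Filter the upper right module by the images of the $x^j\Lambda$. By the Cartan formula, the successive quotients are
\[
x^j\Lambda/x^{j+1}\Lambda\cong\Sigma^j(M_0\otimes M^\vee),\qquad j\leq k+m-1.
\]
By \eqref{eq:line14} and Proposition~\ref{prop:filtration}, $H^{s,t}$ of the upper right module vanishes when $t+k+m-1<14s-c_2$. So we may take $c_3=c_2+m$.
\end{proof}

\section{The classes $y_N$ and their root invariants}\label{sec:classes}

Proposition~\ref{prop:lower} is useful only if classes near the line \eqref{eq:line6} survive the map $\epsilon_*$. We produce such classes in three steps. Lemma~\ref{lem:w} finds one over $\SK$. Lemma~\ref{lem:yN} carries its multiples by powers of $h_{2,1}$ up to $\SA$. Lemmas~\ref{lem:koszul} and \ref{lem:upper} detect the results in $T/T_k$, which shows that they are nonzero and bounds their root invariants from above.

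In $\SA_*/(\xi_1)$ the elements $\xi_2$ and $\xi_3$ are primitive, and the reduced coproduct of $\xi_4$ is $\xi_2^4\otimes\xi_2$. So $H^*(\SK)$ contains classes $h_{2,0}$, $h_{2,1}$, $h_{2,2}$, $h_{3,0}$ of internal degrees $3$, $6$, $12$, $7$, and
\begin{equation}\label{eq:relation}
h_{2,0}h_{2,2}=0.
\end{equation}

\begin{lem}\label{lem:w}
There is a class $w\in H^{1,12}(\SK;L)$ with $\epsilon_*w=h_{2,2}$.
\end{lem}

\begin{proof}
The connecting homomorphism of \eqref{eq:W} is multiplication by $h_{2,0}$. By \eqref{eq:relation}, $h_{2,2}$ lifts along $\pi$ to $H^{1,12}(\SK;W)$. It remains to factor $\pi$ through $\epsilon$.

By Proposition~\ref{prop:summand}, there are $\SK$-linear maps $\iota:\Sigma^dW\to M$ and $\rho:M\to\Sigma^dW$ with $\rho\iota=1$. The functional $\pi\rho\in M^\vee$ is $\SK$-invariant of degree $-d$. Hence $v\mapsto\iota(v)\otimes\pi\rho$ is a $\SK$-linear map $W\to L$, and its composite with $\epsilon$ is $\pi$.
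\end{proof}

The Hopf algebra $\SK$ is normal in $\SA$, with quotient dual to $\FF_2[\xi_1]$. For a finite $\SA$-module $V$, conjugation gives a natural multiplicative coaction
\[
\psi:H^*(\SK;V)\to\FF_2[\xi_1]\otimes H^*(\SK;V).
\]
Regard the points of $\operatorname{Spec}\SA_*$ as additive power series. Conjugating $z+\xi_2z^4+\xi_3z^8+\cdots$ by $z+\xi_1z^2$ fixes $\xi_2$ and replaces $\xi_3$ by $\xi_3+\xi_1\xi_2^2+\xi_1^4\xi_2$. Therefore
\begin{equation}\label{eq:coaction}
\psi(h_{2,j})=h_{2,j},\qquad\psi(h_{3,0})=h_{3,0}+\xi_1h_{2,1}+\xi_1^4h_{2,0}.
\end{equation}

\begin{lem}\label{lem:yN}
For all large $N$ there is a class $\hat y_N\in H^{N+1,6N+12}(\SA;L)$ such that $y_N=\epsilon_*\hat y_N$ restricts to $h_{2,2}h_{2,1}^N$ in $H^*(\SK)$.
\end{lem}

\begin{proof}
Fix a power of two $q\geq2$ with $q>c_1+6$. Let $\SK_q\subset\SA$ be dual to $\SA_*/(\xi_1^q)$. Placing $\xi_1$ in cohomological degree $-1$, we have change-of-rings isomorphisms
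\[
H^*(\SK;V)\cong H^*\big(\SK_q;V\otimes\FF_2[\xi_1]/(\xi_1^q)\big),\qquad
H^*(\SK_q;V)\cong H^*\big(\SA;V\otimes\FF_2[\xi_1^q]\big).
\]
The projection of $\FF_2[\xi_1]/(\xi_1^q)$ onto the class $\xi_1^{q-1}$ induces a transfer
\[
\tr:H^{s,t}(\SK;V)\to H^{s,t-q+1}(\SK_q;V),
\]
which is natural in $V$.

The composite $\res\circ\tr$ is induced by the endomorphism of $\FF_2[\xi_1]/(\xi_1^q)$ that sends $\xi_1^{q-1}$ to $1$ and the other monomials to $0$. This endomorphism sends $f(\xi_1)$ to the coefficient of $\theta^{q-1}$ in $f(\xi_1+\theta)$. Under the first change-of-rings isomorphism, translation of $\xi_1$ corresponds to $\psi$. Hence $\res\tr(v)$ is the coefficient of $\xi_1^{q-1}$ in $\psi(v)$.

For $N\geq q-1$, put
\[
u_N=\tr\big(h_{3,0}^{\,q-1}h_{2,1}^{\,N+1-q}\,w\big)\in H^{N+1,6N+12}(\SK_q;L).
\]
By naturality and Lemma~\ref{lem:w}, the restriction of $\epsilon_*u_N$ to $\SK$ is the coefficient of $\xi_1^{q-1}$ in
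\[
\psi\big(h_{3,0}^{\,q-1}h_{2,1}^{\,N+1-q}h_{2,2}\big)=(h_{3,0}+\xi_1h_{2,1})^{q-1}h_{2,1}^{\,N+1-q}h_{2,2}.
\]
The equality uses \eqref{eq:coaction} and \eqref{eq:relation}. This coefficient is $h_{2,2}h_{2,1}^N$.

Finally we lift $u_N$ to $\SA$. Let $I=\FF_2[\xi_1^q]/\FF_2$, which lies in degrees $\leq-q$. The cokernel of the restriction $H^{s,t}(\SA;L)\to H^{s,t}(\SK_q;L)$ embeds in $H^{s,t}(\SA;L\otimes I)$. By \eqref{eq:line6} and Proposition~\ref{prop:filtration}, this group vanishes when $t-q<6s-c_1$. The bidegree of $u_N$ satisfies $t=6s+6$, so the inequality holds by the choice of $q$. Let $\hat y_N$ be any lift of $u_N$.
\end{proof}

To detect $y_N$ we pass to a finite sub-Hopf algebra. Define $\SE\subset\SB\subset\SK$ by
\[
\SB_*=\FF_2[\xi_2,\xi_3,\xi_4,\xi_5]/(\xi_2^8,\xi_3^8,\xi_4^2,\xi_5^2),\qquad\SE_*=\SB_*/(\xi_2^4,\xi_3^4).
\]
Milnor's formula shows that these are quotient Hopf algebras of $\SA_*$. In $\SB_*$ the elements $\xi_2$ and $\xi_3$ are primitive, and the reduced coproducts of $\xi_4$ and $\xi_5$ are $\xi_2^4\otimes\xi_2$ and $\xi_3^4\otimes\xi_2$. Hence $\SE$ is normal in $\SB$. It is an exterior algebra, with cohomology
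\[
S=H^*(\SE)=\FF_2[h_{2,0},h_{2,1},h_{3,0},h_{3,1},h_{4,0},h_{5,0}].
\]

The quotient $\SQ=\SB/\!/\SE$ is exterior on primitives $\delta_2$ and $\delta_3$, the images of $P_2^2$ and $P_3^2$. Its cohomology is $\FF_2[h_{2,2},h_{3,2}]$. The $\delta_i$ act on $S$ as derivations. The coproducts above give $\delta_2h_{4,0}=\delta_3h_{5,0}=h_{2,0}$, and all other values on generators are zero. In particular,
\begin{equation}\label{eq:deltaS}
\delta_iS\subset h_{2,0}S.
\end{equation}
The algebra $\SE$ acts trivially on $\FF_2[x^{\pm4}]\subset T$. On this submodule, \eqref{eq:action} gives
\begin{equation}\label{eq:deltax}
\delta_2x^{4m}=mx^{4m+12},\qquad\delta_3x^{4m}=mx^{4m+28}.
\end{equation}

Let $k$ be a positive multiple of 4. Put $T'=\FF_2[x^{\pm4}]/x^k\FF_2[x^4]$ and
\[
F_k=x^k\,\FF_2[x^4]\{1,x^{-3},x^{-6},x^{-9}\}\subset T.
\]
Thus $F_k$ is spanned by the $x^{k+j}$ with $j\in\{-9,-6,-5\}$ or $j\geq-3$. It contains $T_k$. It is a $\SK$-submodule of $T$, because $\SK$ is zero in degrees $1$, $2$, $4$ and $5$.

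\begin{lem}\label{lem:koszul}
The inclusion $T'\subset T/F_k$ induces an isomorphism of $\SQ$-modules
\[
(T'\otimes S)/(f_0,f_1)\cong H^*(\SE;T/F_k),
\]
where
\[
f_0=h_{2,0}+x^4h_{3,0}+x^{12}h_{4,0}+x^{28}h_{5,0},\qquad f_1=h_{2,1}+x^8h_{3,1}.
\]
\end{lem}

\begin{proof}
Since $\SE$ is exterior, $H^*(\SE;V)$ is the cohomology of $V\otimes S$ with differential $d=\sum P_i^j\otimes h_{i,j}$. The sum runs over the six generators of $S$. For $V=T$, the differential is linear over $\FF_2[x^{\pm4}]\otimes S$, and \eqref{eq:action} gives
\[
d(1)=0,\quad d(x^{-3})=f_0,\quad d(x^{-6})=f_1,\quad d(x^{-9})=x^{-6}f_0+x^{-3}f_1.
\]
So the complex for $T/F_k$ is the Koszul complex of $(f_0,f_1)$ on $T'\otimes S$. This sequence is regular, since $f_0$ is monic in $h_{2,0}$, and $f_1$ is monic in $h_{2,1}$ and does not involve $h_{2,0}$. Thus the map $H^*(\SE;T')=T'\otimes S\to H^*(\SE;T/F_k)$ is onto, with kernel $(f_0,f_1)(T'\otimes S)$. It is $\SQ$-linear because it is induced by a map of $\SB$-modules.
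\end{proof}

\begin{lem}\label{lem:upper}
For $k=8N+20$, the image of $h_{2,2}h_{2,1}^N$ in $H^{N+1}(\SB;T/F_k)$ is nonzero.
\end{lem}

\begin{proof}
Consider the Cartan--Eilenberg spectral sequence
\[
E_2^{a,b}=H^a\big(\SQ;H^b(\SE;T/F_k)\big)\Longrightarrow H^{a+b}(\SB;T/F_k).
\]
Our class has filtration at least 1. Its image in $E_\infty^{1,N}$ is represented by the product of $h_{2,2}\in H^1(\SQ)$ with the invariant element $1\otimes h_{2,1}^N$. No differential can hit the column $a=1$. So it suffices to show that this product is nonzero in $E_2^{1,N}$.

Let $\phi:T'\otimes S\to T'$ be the substitution $h_{2,1}\mapsto x^8$, $h_{3,1}\mapsto1$, with the other four generators sent to $0$. It kills the multiples of $f_0$ and $f_1$. It commutes with $\delta_2$ and $\delta_3$, by \eqref{eq:deltaS} and because multiplication by $x^8$ commutes with the operators \eqref{eq:deltax}. By Lemma~\ref{lem:koszul}, $\phi$ therefore induces a map $E_2^{1,N}\to H^1(\SQ;T')$, which shifts internal degrees. This map sends our product to the class of the cocycle $x^{8N}h_{2,2}$.

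The coboundaries in degree 1 are the elements $(\delta_2v)h_{2,2}+(\delta_3v)h_{3,2}$ with $v\in T'$. By \eqref{eq:deltax}, $\delta_3=x^{16}\delta_2$ on $T'$. If $\delta_2v=x^{8N}$, then $\delta_3v=x^{8N+16}$, which is nonzero because $k>8N+16$. Hence $x^{8N}h_{2,2}$ is not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:restated} and \ref{thm:main}]
Let $y_N$ be the class of Lemma~\ref{lem:yN}. It lies in the image of $\epsilon_*$, and its bidegree satisfies $14s-t=8N+2$. By Proposition~\ref{prop:lower}, it maps to zero in $H^*(\SA;T/T_k)$ for $k\leq8N+2-c_3$.

Now let $k=8N+20$. Restrict the image of $y_N$ in $H^*(\SA;T/T_k)$ to $\SB$, and apply the projection $T/T_k\to T/F_k$. The result is the class of Lemma~\ref{lem:upper}, which is nonzero. This proves Theorem~\ref{thm:restated} for a large enough $c$. In particular, $y_N\neq0$.

The stem of $y_N$ is $n=5N+11$, and the least $k$ with $\eta_k^*(y_N)\neq0$ satisfies $8N-c<k\leq8N+20$. Substituting in \eqref{eq:stem} gives \eqref{eq:main}. Finally,
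\[
2n+\mu s+C=(10+\mu)N+22+\mu+C.
\]
If $\mu<3$, this is less than $13N-c$ for all large $N$. The case $\mu=2$, $C=0$ contradicts Conjecture~\ref{conj:strong}.
\end{proof}

\end{document}
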